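\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\par\noindent\textbf{Proof:} }{\hfill$\square$\par\medskip}
\newenvironment{proofofthm}[1]{\par\noindent\textbf{Proof of Theorem #1:} }{\hfill$\square$\par\medskip}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hb}{\overline{h}}
\newcommand{\qb}{\overline{q}}

\title{The Sharp Entropy Threshold for Transience of Simple Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Using level sets of the voltage, we determine how much entropy forces simple random walk on a graph of bounded degree to be transient. Morris and Santhakumar proved that entropy at least $Cn$ after $n$ steps, from every starting vertex, is enough. We show that $2\log n+\kappa\log\log^* n$ is enough if $\kappa>1$, where $\log^*$ is the iterated logarithm. We also construct a recurrent $3$-regular graph which shows that $\kappa=1$ is not enough. Both statements are cases of an exact summability test.
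\end{abstract}

\section{Introduction}
Let $G$ be an infinite connected graph with vertex set $V$ and degrees at most $d$. Let $X_0,X_1,\dots$ be simple random walk on $G$, with transition matrix $p$, and write
\[
E_n(x)=-\sum_{y\in V}p^n(x,y)\log p^n(x,y)
\]
for the entropy of $X_n$ when $X_0=x$. Define the towers $N_0=1$, $N_{k+1}=2^{N_k}$, and let $\log^*n$ be the least $k$ with $N_k\geq n$. Our main result identifies the lower bounds on $E_n(x)$ that imply transience.

\begin{theorem}\label{mainthm}
Let $\rho_1,\rho_2,\dots$ be positive numbers, and consider the inequality
\begin{equation}\label{ENT}
E_n(x)\geq 2\log n+\log\frac{1}{\rho_k},\qquad\text{where } k=\log^*n .
\end{equation}
\begin{enumerate}
\item[(a)] Suppose that $\sum_k\rho_k<\infty$. Fix $o\in V$ and $n_0\geq2$. If (\ref{ENT}) holds for all $n\geq n_0$ and all $x$ within distance $n^3$ of $o$, then the walk is transient. Moreover, $\sum_{t\geq0}p^t(o,o)$ is bounded by a constant that depends only on $d$, $n_0$ and the sequence $(\rho_k)$.
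\item[(b)] Suppose that $\sum_k\rho_k=\infty$ and $\rho_k\geq2^{-k}$ for all $k$. Then there are a recurrent $3$-regular graph and an integer $n_0$ such that (\ref{ENT}) holds for all $n\geq n_0$ and all $x\in V$.
\end{enumerate}
\end{theorem}

Some lower bound on $\rho_k$ is needed in (b), because $E_n(x)\leq n\log d$ on every graph. The one imposed is mild, since replacing $\rho_k$ by $\max(\rho_k,2^{-k})$ does not affect convergence of the series. Taking $\rho_k=k^{-\kappa}$ for $\kappa>1$, and $\rho_k=1/k$ otherwise, gives the following.

\begin{corollary}
For graphs of bounded degree, the condition
\[
\inf_{x\in V}E_n(x)\geq 2\log n+\kappa\log\log^*n\quad\text{for all large } n
\]
implies transience if and only if $\kappa>1$.
\end{corollary}

Morris and Santhakumar \cite{MS}, answering a question of Benjamini, proved transience under the hypothesis that $E_n(x)\geq Cn$ for all $n$ and $x$, with $C>0$ independent of $x$. We know of no weaker entropy hypothesis that was previously shown to suffice on general graphs of bounded degree. Their paper also shows that the degree bound cannot be dropped, and it contains an example of Kozma showing that some uniformity in $x$ is required. By Theorem \ref{mainthm}(a), uniformity over a ball of polynomial radius will do.

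On the square lattice the entropy is $\log n+O(1)$, so the constant $2$ may be unexpected. Informally, it arises as follows. Suppose that the walk has mixed on a set of $N$ vertices which is joined by $c$ edges to a much larger expander. In $n$ steps it crosses over with probability about $cn/N$, and crossing earns entropy of order $n$. The entropy is thus about $\log N+cn^2/N$, which is $2\log n+\log c+O(1)$ at the worst time $n=\sqrt{N/c}$. The larger expander must have size exponential in $n$. Hence such bottlenecks can occur only about once per level of the tower, and this produces $\log^*$.

Our second result bounds the transition probabilities. Let
\[
h(n)=\inf_{x\in V}E_n(x),\qquad \hb(n)=\sup\{E_t(x):x\in V,\ t\leq n\}.
\]

\begin{theorem}\label{heatthm}
Let $0<\epsilon<1$ and let $\ell\geq1$ be an integer. If $n\geq1+\epsilon^{-1}\ell\,\big(\hb(\ell)+\log(d\ell)\big)$, then
\[
p^n(x,y)\leq7d^2e^{-(1-\epsilon)h(\ell)}\quad\text{for all } x,y\in V.
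\]
\end{theorem}

Since $\hb(\ell)\leq\ell\log d$, we may always take $\ell$ of order $\sqrt n$. So the linear hypothesis of \cite{MS} in fact gives $p^n(x,y)\leq C'e^{-c\sqrt n}$, with $c,C'>0$ depending only on $C$ and $d$. If $\hb(n)=O(n^\beta)$ with $0<\beta\leq1$, we may take $\ell$ of order $n^{1/(1+\beta)}$. Then $h(n)\geq\alpha\log n$ for large $n$ implies transience as soon as $\alpha>1+\beta$. As $\beta\to0$, this approaches the value for the square lattice. For groups and transitive graphs, relations of this kind between entropy and return probability are due to Peres and Zheng \cite{PZ}, who improved earlier results of Gournay and of Saloff-Coste and Zheng. Theorem \ref{heatthm} is a counterpart of their results that needs no symmetry.

We prove Theorem \ref{mainthm}(a) in Sections \ref{flowsec}--\ref{transsec}, Theorem \ref{heatthm} in Section \ref{decaysec}, and Theorem \ref{mainthm}(b) in Section \ref{examplesec}.

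\section{Entropy and the Flow Out of a Set in $n$ Steps}\label{flowsec}
\subsection{Background and notation}
Let $\pi(x)$ be the degree of $x$. Inner products and norms are taken in $\ell^2(\pi)$, where $p$ is a self-adjoint contraction. We write $\prob_x$ for the law of the walk from $x$, and we put
\[
p^n(x,B)=\sum_{y\in B}p^n(x,y),\qquad Q_n(A,B)=\sum_{x\in A}\pi(x)p^n(x,B).
\]
The set of edges with exactly one endpoint in $S$ is $\partial S$. It is nonempty whenever $S$ is finite and nonempty. For finitely supported $f$ and $g$, let
\[
\D(f,g)=\langle f,(I-p)g\rangle=\sum_{\text{edges }\{x,y\}}\big(f(x)-f(y)\big)\big(g(x)-g(y)\big).
\]
By reversibility,
\begin{equation}\label{form}
\langle f,(I-p^n)f\rangle=\frac12\sum_{x,y}\pi(x)p^n(x,y)\big(f(x)-f(y)\big)^2 .
\end{equation}
Conditioning on $X_1$ cannot increase entropy, so $E_{n+1}(x)\geq\sum_yp(x,y)E_n(y)$. Hence $h$ is nondecreasing.

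\subsection{Two inequalities}
Lemma 2 of \cite{MS} bounds the entropy by splitting $V$ into two regions. We need three, in order to distinguish a short escape from a long one. Peres and Zheng \cite{PZ} use a similar splitting on groups, together with a version of Lemma \ref{flowlemma}.

\begin{lemma}\label{threelemma}
Let $A\subset B\subset D$ be finite nonempty subsets of $V$, and let $n\geq1$. Then some $x\in A$ satisfies
\[
E_n(x)\leq\log(3|B|)+\frac{Q_n(A,B^c)}{\pi(A)}\log|D|+\frac{Q_n(A,D^c)}{\pi(A)}\,n\log d .
\]
\end{lemma}
\begin{proof}
Start the walk at $x$ and condition on which of $B$, $D\setminus B$ and $D^c$ contains $X_n$. This choice has entropy at most $\log3$. In the three cases $X_n$ takes at most $|B|$, $|D|$ and $d^n$ values. The chain rule gives
\[
E_n(x)\leq\log3+\log|B|+p^n(x,B^c)\log|D|+p^n(x,D^c)\,n\log d .
\]
Now average over $x\in A$ with weights $\pi(x)/\pi(A)$.
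\end{proof}

\begin{lemma}\label{flowlemma}
Suppose that $f$ is finitely supported, equals $1$ on $A$ and vanishes outside $B$. Then $Q_n(A,B^c)\leq n\,\D(f,f)$.
\end{lemma}
\begin{proof}
The pairs in $A\times B^c$ and in $B^c\times A$ together contribute $Q_n(A,B^c)$ to (\ref{form}). Since $1-s^n\leq n(1-s)$ for $s\in[-1,1]$, the spectral theorem shows that (\ref{form}) is at most $n\,\D(f,f)$.
\end{proof}

\section{The Voltage Sets}\label{voltsec}
Fix $o\in V$ and a finite connected set $\Omega$ containing $o$. Let $\sigma$ be the first time that the walk is outside $\Omega$, and put
\[
u(x)=\frac{1}{\pi(x)}\sum_{t\geq0}\prob_o(X_t=x,\ t<\sigma).
\]
This is the voltage of a unit current from $o$ to $\Omega^c$. It vanishes outside $\Omega$, and $\sum_{y\sim x}(u(x)-u(y))=\ind(x=o)$ for $x\in\Omega$. Consequently
\begin{equation}\label{green}
\D(u,f)=f(o)\quad\text{whenever $f$ vanishes outside }\Omega .
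\end{equation}
For $s>0$, every component $S$ of $\{u\geq s\}$ contains $o$. Indeed, each edge of $\partial S$ makes a positive contribution to $\D(u,\ind_S)=\ind(o\in S)$. In particular $u$ attains its maximum at $o$.

Following Benjamini and Kozma \cite{BK}, we list the vertices by voltage and cut the list at powers of two.

\medskip
\noindent\textbf{Definition (Voltage Sets).}
Let $x_1=o$. Given $x_1,\dots,x_i$, let $x_{i+1}$ maximize $u$ among the unlisted vertices that have a listed neighbor. For $j\geq0$, put
\[
A_j=\{x_1,\dots,x_{2^j}\},\qquad a_j=u(x_{2^j}).
\]

Since the sets $\{u\geq s\}$ are connected and contain $o$, the vertex $x_{i+1}$ maximizes $u$ among all unlisted vertices. Thus $u\geq a_j$ on $A_j$ and $u\leq a_j$ outside $A_j$. The sequence $a_j$ is nonincreasing, starts at $a_0=u(o)$, and is eventually zero. Every vertex of $A_j$ is within distance $2^j$ of $o$.

\begin{lemma}\label{voltlemma}
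We have $a_0-a_j\leq2^j$ for all $j$. If $a_j>a_m$, then for all $n\geq1$,
\[
Q_n(A_j,A_m^c)\leq\frac{n}{a_j-a_m}.
\]
\end{lemma}
\begin{proof}
Suppose that $u(x_i)>u(x_{i+1})$, and let $S=\{x_1,\dots,x_i\}$. Then $S\subset\Omega$, and each edge of $\partial S$ contributes at least $u(x_i)-u(x_{i+1})$ to $\D(u,\ind_S)=1$. Hence $u(x_i)-u(x_{i+1})\leq1$ for every $i$, which gives the first claim.

For the second, let $f=\min\{1,(u-a_m)_+/(a_j-a_m)\}$. It equals $1$ on $A_j$, and it vanishes outside $A_m$ and outside $\Omega$. It is a nondecreasing function of $u$ with Lipschitz constant $1/(a_j-a_m)$. So (\ref{green}) gives
\[
\D(f,f)\leq\frac{\D(u,f)}{a_j-a_m}=\frac1{a_j-a_m},
\]
and Lemma \ref{flowlemma} applies.
\end{proof}

\section{Relating Transience and the Voltage Sets}\label{transsec}
Throughout this section we assume the hypotheses of Theorem \ref{mainthm}(a). Call an index $j$ \emph{steep} if $a_j-a_{j+1}\geq2^{-j/8}$. The other indices account for a bounded part of $u(o)$. The key step is to show that, after a steep index, a single term of $\sum_k\rho_k$ controls the voltage drop over exponentially many indices.

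Put $m(j)=\lceil2^{j/4}\rceil$ and $\psi(s)=2^{\sqrt s/4}$. Fix $J\geq16$ such that $m(j)>j+1$ for all $j\geq J$, and such that all integers $s\geq2^{7J/16}$ satisfy
\begin{equation}\label{chooseJ}
s\geq n_0,\qquad 12d^4\rho_{\log^*s}<1,\qquad\psi(s)\geq s,\qquad\psi(\psi(s))\geq2^s .
\end{equation}
This is possible because $\rho_k\to0$. The choice depends only on $d$, $n_0$ and $(\rho_k)$.

\begin{lemma}\label{keylemma}
If $j\geq J$ is steep, then there is an integer $n$ with $2^{7j/16}\leq n\leq2^{j/2+1}$ such that
\[
a_j-a_{m(j)}\leq12d^4\rho_{\log^*n}.
\]
\end{lemma}
\begin{proof}
Write $m=m(j)$ and $R=\min(1,a_j-a_m)$, so that $2^{-j/8}\leq R\leq1$. Let $n=\lceil(2^jR)^{1/2}\rceil$. Then $n$ lies in the stated range and
\[
2^jR\leq n^2\leq4\cdot2^jR .
\]
Apply Lemma \ref{threelemma} to $A_j\subset A_{j+1}\subset A_m$. By Lemma \ref{voltlemma} and the bound $\pi(A_j)\geq2^j$, some $x\in A_j$ satisfies
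\[
E_n(x)\leq\log(6\cdot2^j)+\frac{nm\log2}{2^j(a_j-a_{j+1})}+\frac{n^2\log d}{2^jR}.
\]
Since $j$ is steep and $m\leq2^{j/4+1}$, the second term is at most $4\cdot2^{-j/8}\log2\leq\log2$. The third term is at most $4\log d$. Therefore
\[
E_n(x)\leq\log(12d^4\,2^j)\leq2\log n+\log\frac{12d^4}{R}.
\]
The distance from $o$ to $x$ is at most $2^j\leq n^3$, and $n\geq n_0$. So (\ref{ENT}) applies and gives $R\leq12d^4\rho_{\log^*n}$. By (\ref{chooseJ}) this is less than $1$, and hence $R=a_j-a_m$.
\end{proof}

\begin{proofofthm}{\ref{mainthm}(a)}
There are only finitely many steep indices. Let $j_1$ be the least steep index that is at least $J$, and let $j_{i+1}$ be the least steep index that is at least $m(j_i)$, continuing for as long as such indices exist. The intervals $[j_i,m(j_i))$ cover all steep indices $j\geq J$. Let $t_i$ be the integer that Lemma \ref{keylemma} assigns to $j_i$. Then
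\begin{align}
u(o)&=(a_0-a_J)+\sum_{j\geq J}(a_j-a_{j+1})\nonumber\\
&\leq2^J+\sum_{j\geq0}2^{-j/8}+\sum_i\big(a_{j_i}-a_{m(j_i)}\big)\nonumber\\
&\leq2^J+13+12d^4\sum_i\rho_{\log^*t_i}.\label{total}
\end{align}
The bounds on $t_i$ and $t_{i+1}$ give
\[
\log_2t_{i+1}\geq\tfrac7{16}\,j_{i+1}\geq\tfrac7{16}\,2^{j_i/4}\geq\tfrac7{16}\sqrt{t_i/2}\geq\tfrac14\sqrt{t_i},
\]
that is, $t_{i+1}\geq\psi(t_i)$. By (\ref{chooseJ}), the $t_i$ are nondecreasing and $t_{i+2}\geq2^{t_i}$. Thus $\log^*t_{i+2}>\log^*t_i$, and each $\rho_k$ occurs at most twice in (\ref{total}).

Finally, let $\Omega$ increase to $V$. Then $\pi(o)u(o)$ increases to $\sum_tp^t(o,o)$, so
\[
\sum_{t\geq0}p^t(o,o)\leq d\Big(2^J+13+24d^4\sum_k\rho_k\Big)<\infty .
\]
\end{proofofthm}

\section{Decay of $p^n(x,y)$}\label{decaysec}
For a finite set $A$, let $p_A$ be the restriction of $p$ to $A\times A$. By the Perron--Frobenius theorem, its norm $\|p_A\|$ is its largest eigenvalue. Before proving Theorem \ref{heatthm} we record a form of the standard Nash argument (see \cite{Coulhon,GMT}). It will also be used in Section \ref{examplesec}.

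\begin{lemma}\label{nashlemma}
Let $v>0$ and $\lambda\geq0$. Suppose that $\|p_A\|\leq e^{-\lambda}$ whenever $|A|\leq v$. Then for all $x,y\in V$ and $n\geq1$,
\[
p^n(x,y)\leq d\left(\frac{2(d+1)}{v}+e^{-\lambda(n-1)}\right).
\]
\end{lemma}
\begin{proof}
Let $f_t^x(y)=p^t(x,y)/\pi(y)$, abbreviated to $f_t$. Then $f_{t+1}=pf_t$ and $\sum_y\pi(y)f_t(y)=1$. Put $s=(d+1)/v$ and $g=(f_t-s)_+$. The support of $g$ has at most $1/s$ vertices, so together with its neighbors it has at most $v$. Hence $\|pg\|\leq e^{-\lambda}\|g\|$. Also $g^2\geq f_t^2-2sf_t$, so $\|g\|^2\geq\|f_t\|^2-2s$.

Replacing $f_t$ by $g$ does not increase the right side of (\ref{form}). Using this with $n=2$, we get
\[
\|f_t\|^2-\|f_{t+1}\|^2\geq\|g\|^2-\|pg\|^2\geq(1-e^{-2\lambda})\big(\|f_t\|^2-2s\big).
\]
Since $\|f_0\|^2\leq1$, induction gives $\|f_t\|^2\leq2s+e^{-2\lambda t}$. By Cauchy--Schwarz,
\[
p^{2t}(x,y)=\pi(y)\langle f_t^x,f_t^y\rangle\leq d\,(2s+e^{-2\lambda t}).
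\]
The same bound holds for $p^{2t+1}(x,y)$, which is an average of the numbers $p^{2t}(z,y)$.
\end{proof}

\begin{proofofthm}{\ref{heatthm}}
Put $v=\frac12e^{(1-\epsilon)h(\ell)}$ and $M=\hb(\ell)+\log(d\ell)$. Suppose that $|A|\leq v$ and $x\in A$. Let $\tau$ be the first time that the walk is outside $A$, and let $r=\prob_x(\tau\leq\ell)$.

On the event $\{\tau>\ell\}$ we have $X_\ell\in A$. On the event $\{\tau\leq\ell\}$ the pair $(\tau,X_\tau)$ takes at most $\ell d|A|$ values. Given this pair, $X_\ell$ has entropy at most $\hb(\ell)$, by the strong Markov property. So the chain rule gives
\[
h(\ell)\leq\log2+(1-r)\log|A|+r\big(\log(\ell d|A|)+\hb(\ell)\big)=\log(2|A|)+rM .
\]
Hence $r\geq\epsilon h(\ell)/M$. Every row sum of $(p_A)^\ell$ is therefore at most $1-\epsilon h(\ell)/M$. It follows that $\|p_A\|\leq e^{-\lambda}$, where $\lambda=\epsilon h(\ell)/(\ell M)$. The assumption on $n$ gives $\lambda(n-1)\geq h(\ell)$. By Lemma \ref{nashlemma},
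\[
p^n(x,y)\leq d\,(4d+5)\,e^{-(1-\epsilon)h(\ell)},
\]
and $4d+5\leq7d$ because $d\geq2$.
\end{proofofthm}

\section{Necessity of the Summability Condition}\label{examplesec}
Our example is a chain of expanders. Like Kozma's example in \cite{MS}, which is made of binary trees, it has pieces whose sizes grow as a tower. We use expanders because they have no leaves, so that the entropy can be bounded below at every vertex at once.

Fix integers $c_k$ with $1\leq c_k\leq3^k$. The constants below, and the meaning of ``large'', do not depend on this choice. Put $\theta=0.95$, and fix an integer $L\geq1$ with $2\theta^L/(1-\theta)\leq1/32$.

By Friedman's theorem \cite{Friedman,Bordenave}, for all large even $N$ there is a $3$-regular graph on $N$ vertices whose adjacency eigenvalues, apart from the simple eigenvalue $3$, have absolute value at most $2\sqrt2+0.01<3\theta$. Let $k_0$ be large. For $k\geq k_0$, let $F_k$ be such a graph on $N_k$ vertices, with vertex set $V_k$ and transition matrix $q_k$. The eigenvalue bound gives
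\begin{equation}\label{mix}
|q_k^t(x,y)-1/N_k|\leq\theta^t .
\end{equation}
It also shows that a set $S\subset V_k$ with $|S|\leq N_k/2$ has at least $\frac32(1-\theta)|S|\geq|S|/14$ boundary edges in $F_k$.

In $F_k$, mark $c_k$ edges as \emph{upward} and, if $k>k_0$, mark $c_{k-1}$ edges as \emph{downward}. Choose the marked edges at mutual distances at least $k^2$. A greedy choice works, since each edge rules out at most $3^{k^2+2}$ edges. Let $W_k$ be the set of endpoints of marked edges, so that $|W_k|\leq4\cdot3^k$.

Subdivide each marked edge by a midpoint, and let the \emph{block} $B_k$ consist of $V_k$ and these midpoints. Then $|B_k|\leq2N_k$. Join the upward midpoints of $B_k$ to the downward midpoints of $B_{k+1}$ by a matching of $c_k$ edges, called \emph{bridges}. The resulting graph $G$ is connected and $3$-regular. Started in $V_k$, the walks on $G$ and on $F_k$ have the same law up to and including their first visit to $W_k$.

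\begin{theorem}\label{examplethm}
There is an absolute constant $K$ such that this graph satisfies
\[
h(n)\geq2\log n+\log c_{\log^*n}-K\quad\text{for all large } n.
\]
\end{theorem}

The proof takes three lemmas. The first gives the term $\log N$ of the informal calculation in the introduction.

\begin{lemma}\label{atomlemma}
If $m$ is large and $n\geq N_{m-1}^4$, then $p^n(x,y)\leq51/N_m$ for all $x,y\in V$.
\end{lemma}
\begin{proof}
Let $S\subset V$ with $1\leq|S|\leq N_m/2$. Each boundary edge of $S\cap V_k$ in $F_k$ gives its own edge of $\partial S$, so $\sum_{k\geq m}|S\cap V_k|\leq14|\partial S|$. A midpoint in $S\cap B_k$ either has a neighbor in $S\cap V_k$ or is joined to $V_k$ by an edge of $\partial S$. Different midpoints have different neighbors in $V_k$. So the blocks with $k\geq m$ contain at most $15|\partial S|$ midpoints of $S$. The earlier blocks have at most $4N_{m-1}$ vertices in all. Since $|\partial S|\geq1$,
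\[
\pi(S)=3|S|\leq3\big(4N_{m-1}+29|\partial S|\big)\leq15N_{m-1}|\partial S| .
\]
Cheeger's inequality states that if $|\partial S|\geq\phi\,\pi(S)$ for all $S\subset A$, then $\|p_A\|\leq1-\phi^2/2$ (see Chapter 6 of \cite{LP}). So Lemma \ref{nashlemma} applies with $v=N_m/2$ and $\lambda=1/(450N_{m-1}^2)$. As $\lambda(n-1)\geq N_{m-1}\geq\log N_m$, it gives $p^n(x,y)\leq3(16+1)/N_m$.
\end{proof}

Call $a\in V_k$ \emph{safe} if its distance from $W_k$ in $F_k$ is at least $L$. For each marked edge $e$ of $F_k$, fix a vertex $b_e$ at distance exactly $L$ from $e$, and a geodesic from $b_e$ to $e$. Since $k^2\geq2L+1$, the vertex $b_e$ is safe and the geodesic meets $W_k$ only at its last vertex. From any vertex of $B_k$ that is not safe, we can go to the nearest marked edge $e$ and then to $b_e$. Hence
\begin{equation}\label{tosafe}
\text{every vertex of $B_k$ is joined in $G$ to a safe vertex of $V_k$ by a path of length at most $2L+1$.}
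\end{equation}
The walk follows this path with probability at least $\eta:=3^{-2L-1}$. For $a,b\in V_k$, let $\qb_k^{\,t}(a,b)$ be the probability that the walk from $a$ avoids $W_k$ at times $0,\dots,t$ and is at $b$ at time $t$. This probability is the same on $G$ and on $F_k$.

\begin{lemma}\label{safelemma}
Let $a\in V_k$ be safe and let $t\leq N_k^{2/3}$. Then $\sum_b\qb_k^{\,t}(a,b)\geq15/16$. If also $t\geq N_k^{1/4}$, then $\qb_k^{\,t}(a,b)\geq1/(4N_k)$ for every safe $b\in V_k$.
\end{lemma}
\begin{proof}
At most one marked edge is at distance less than $k^2/2$ from $a$, and its endpoints are at distance at least $L$. We have $q_k^i(a,w)=0$ when $i$ is less than the distance from $a$ to $w$. So (\ref{mix}) gives
\begin{equation}\label{visits}
\sum_{i=0}^tq_k^i(a,W_k)\leq\frac{2\theta^L}{1-\theta}+|W_k|\left(\frac{\theta^{k^2/2}}{1-\theta}+\frac{t+1}{N_k}\right)\leq\frac1{16},
\end{equation}
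provided that $k_0$ is large. This proves the first claim.

For the second, a union bound gives
\[
\qb_k^{\,t}(a,b)\geq q_k^t(a,b)-\sum_{i=0}^t\sum_{w\in W_k}q_k^i(a,w)\,q_k^{t-i}(w,b).
\]
By (\ref{mix}), all entries of $q_k^s$ lie between $1/(2N_k)$ and $2/N_k$ when $s\geq t/2$. Use this bound on the second factor when $i\leq t/2$, and on the first factor otherwise. Since $q_k$ is symmetric, (\ref{visits}) for $a$ and for $b$ shows that the double sum is at most $\frac2{N_k}\big(\frac1{16}+\frac1{16}\big)=\frac1{4N_k}$.
\end{proof}

The last lemma says that with probability at least of order $c_mn/N_m$ the walk is spread over exponentially many vertices.

\begin{lemma}\label{spreadlemma}
There is an absolute constant $\gamma_0>0$ with the following property. If $m$ is large, $N_m^{1/3}\leq n\leq N_m^{2/3}$ and $|S|\leq\theta^{-n/8}$, then
\[
p^n(x,S^c)\geq\gamma_0\,\frac{c_mn}{N_m}\quad\text{for all }x\in V.
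\]
\end{lemma}
\begin{proof}
Let $U=\bigcup_{k>m}B_k$. We first show that, for every $x$,
\begin{equation}\label{cross}
\prob_x(X_t\in U\text{ for some }t\leq n/2)\geq\frac{\eta\,3^{-L-2}}{64}\cdot\frac{c_mn}{N_m}.
\end{equation}
The right side is less than $1$, so we may assume that $x\notin U$.

If $x\notin B_m$, then until it reaches $B_m$ the walk moves on the connected graph formed by the earlier blocks and the bridges into $B_m$. This graph has at most $5N_{m-1}$ vertices and degrees at most $3$. By the commute time identity (Chapter 2 of \cite{LP}), the expected time to reach $B_m$ is at most $3(5N_{m-1})^2\leq n/16$. So from any $x\notin U$ the walk visits $B_m$ by time $n/8$ with probability at least $1/2$. By (\ref{tosafe}), it visits a safe vertex of $V_m$ by time $n/4$ with probability at least $\eta/2$.

Now start the walk at a safe vertex $a\in V_m$. Let $e$ be an upward edge of $F_m$, and let $t$ be an integer with $N_m^{1/4}\leq t\leq n/4-L-2$. Consider the event that the walk avoids $W_m$ up to time $t$, is at $b_e$ at time $t$, and then follows the fixed geodesic to $e$, steps to the midpoint of $e$ and crosses the bridge. By Lemma \ref{safelemma}, this has probability at least $3^{-L-2}/(4N_m)$. On this event the first visit to $W_m$ occurs at time $t+L$, at an endpoint of $e$. So the events are disjoint for different pairs $(e,t)$. There are at least $c_mn/8$ pairs, and on each event the walk is in $U$ by time $n/4$. This proves (\ref{cross}).

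Next we show that
\begin{equation}\label{stay}
p^t(z,S^c)\geq\eta/2\quad\text{whenever $z\in U$ and $n/2\leq t\leq n$}.
\end{equation}
Say that $z\in B_k$, where $k>m$. With probability at least $\eta$ the walk follows the path in (\ref{tosafe}) to a safe vertex $a\in V_k$. It then has $s$ steps left, where $n/4\leq s\leq N_k^{2/3}$. Note that $1/N_k\leq2^{-N_m}\leq\theta^{n/4}$. Lemma \ref{safelemma} and (\ref{mix}) give
\[
p^s(a,S^c)\geq\sum_{b\in V_k\setminus S}\qb_k^{\,s}(a,b)\geq\frac{15}{16}-|S|\Big(\frac1{N_k}+\theta^s\Big)\geq\frac{15}{16}-2\theta^{n/8}\geq\frac12 .
\]
This proves (\ref{stay}). The lemma follows from (\ref{cross}), (\ref{stay}) and the strong Markov property at the first visit to $U$.
\end{proof}

\begin{proofofthm}{\ref{examplethm}}
Let $m$ be large, and suppose first that $N_m^{1/3}\leq n\leq N_m^{2/3}$. Then $\log^*n=m$ and $n\geq N_{m-1}^4$. Fix $x$ and let $S=\{y:p^n(x,y)>\theta^{n/8}\}$, so that $|S|\leq\theta^{-n/8}$. By Lemma \ref{atomlemma}, $-\log p^n(x,y)\geq\log(N_m/51)$ for every $y$. For $y\notin S$ we have the stronger bound
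\[
-\log p^n(x,y)\geq\frac n8\log\frac1\theta\geq\log\frac{N_m}{51}+\frac n{16}\log\frac1\theta .
\]
Average these bounds against $p^n(x,\cdot)$ and apply Lemma \ref{spreadlemma}. This gives an absolute constant $\gamma\in(0,1)$ such that
\begin{equation}\label{gain}
h(n)\geq\log\frac{N_m}{51}+\gamma\,\frac{c_mn^2}{N_m}.
\end{equation}
Since $z\geq\log z$ for $z>0$, we conclude that $h(n)\geq2\log n+\log c_m-K$, where $K=\log(51/\gamma)$.

Every other large $n$ lies in one of the following two ranges, for some large $m$.
\begin{itemize}
\item If $N_{m-1}^4\leq n\leq N_m^{1/3}$, then Lemma \ref{atomlemma} gives $h(n)\geq\log(N_m/51)\geq3\log n-K$.
\item If $N_m^{2/3}\leq n\leq N_m^4$, then the monotonicity of $h$ and (\ref{gain}) give
\[
h(n)\geq h\big(\lfloor N_m^{2/3}\rfloor\big)\geq\tfrac12\gamma N_m^{1/3}\geq3\log n .
\]
\end{itemize}
In both cases we are done, because $c_{\log^*n}\leq3^{\log^*n}\leq n$ for large $n$.
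\end{proofofthm}

\begin{proofofthm}{\ref{mainthm}(b)}
Build $G$ using $c_k=\min\{3^k,\lceil e^K/\rho_k\rceil\}$. Since $\rho_k\geq2^{-k}$, we have $c_k\geq e^K/\rho_k$ for all large $k$. By Theorem \ref{examplethm}, (\ref{ENT}) holds for all $x$ and all large $n$.

For each $k\geq k_0$, the $c_k$ bridges between $B_k$ and $B_{k+1}$ separate $B_{k_0}$ from infinity, and these cutsets are disjoint. By the Nash-Williams inequality (Chapter 2 of \cite{LP}), the effective resistance from a vertex of $B_{k_0}$ to infinity is at least
\[
\sum_{k\geq k_0}\frac1{c_k}\geq\frac1{e^K+1}\sum_{k\geq k_0}\min(1,\rho_k)=\infty .
\]
Hence $G$ is recurrent.
\end{proofofthm}

\end{document}
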